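\documentclass[11pt,a4paper,leqno]{article}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\lin}[1]{\langle #1\rangle}

\begin{document}
\title{Components of Hilbert schemes in degree at most thirteen\\ and in large embedding dimension}
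\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irreducible components of the Hilbert scheme of $d\le 13$ points on $\A^N$, for every $N$, in characteristic zero. For $d=13$ and $N\ge 9$ there are seventeen. In every degree, we also classify the elementary components whose general algebra $(A,\n)$ satisfies $\dim\n^2\le 7$. They form nine infinite series and two isolated examples. It follows that the least degree of a non-smoothable algebra of socle dimension two is $13$, and that in this degree all such algebras lie on one component.
\end{abstract}

\tableofcontents

\section*{Introduction}

The irreducible components of the Hilbert scheme of points $\Hilb_d(\A^N)$, $N\ge3$, have been listed only for very small $d$. A component is \emph{elementary} if its general point is the spectrum of a local algebra. A general point of any component is a disjoint union of general points of elementary ones, so it is enough to list these.

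Cartwright, Erman, Velasco and Viray \cite{CEVV} showed that for $2\le d\le 8$ the only elementary component has Hilbert function $(1,4,3)$. Ga\l\k{a}zka, Keneshlou and \v{S}ivic \cite{GKS} proved that degrees $9$ and $10$ contribute only $(1,5,3)$ and $(1,6,3)$, and that algebras of socle dimension two are smoothable in these degrees. For $N=3$, irreducibility was proved for $d\le11$ in \cite{DJNT}. We extend the theorem of \cite{GKS} in two directions.

\begin{theorem}\label{main}
Consider the elementary components of $\Hilb_d(\A^N)$, $d\ge2$, whose general algebra $(A,\n)$ satisfies
\[ d\le 13\qquad\text{or}\qquad \dim\n^2\le 7. \]
They are exactly the closures of the loci in Table~1 that have degree $d$ and embedding dimension $n\le N$.
\end{theorem}

\begin{center}
\begin{tabular}{l c c c}
Hilbert function & $u$ & range & degree\\\toprule
$(1,n,3)$ & & $n\ge4$ & $n+4$\\
$(1,n,5)$ & & $n\ge5$ & $n+6$\\
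$(1,n,r)$, $r=4,6,7$ & & $n\ge6$ & $n+r+1$\\
$(1,n,3,4)$ & & $n\ge5$ & $n+8$\\
$(1,n,5,1)$ & $3$ & $n\ge6$ & $n+7$\\
$(1,n,6,1)$ & $3$ & $n\ge6$ & $n+8$\\
$(1,n,6,1)$ & $4$ & $n\ge8$ & $n+8$\\
$(1,n,6,1)$ & $n$ & $n=5,6$ & $n+8$
\end{tabular}\\[2mm]
{\small Table 1. Here $u$ is the number of essential variables of the cubic leading form in the inverse system.}
\end{center}

Thus degrees $11$ and $12$ each have three elementary components, all with $\n^3=0$. Degree $13$ has seven:
\[(1,9,3),\ (1,8,4),\ (1,7,5),\ (1,6,6),\ (1,5,3,4),\ (1,5,6,1),\ (1,6,5,1).\]
For $d\le13$, every non-smoothable component arises from one entry of Table~1 by adding reduced points. This gives Table~2.

\begin{center}
\begin{tabular}{c ccccccc}
$N$ & $\le3$&$4$&$5$&$6$&$7$&$8$&$\ge9$\\\toprule
$d=11$&1&2&4&6&7&7&7\\
$d=12$&1&2&4&7&9&10&10\\
$d=13$&1&2&6&11&14&16&17
\end{tabular}\\[2mm]
{\small Table 2. The number of irreducible components of $\Hilb_d(\A^N)$.}
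\end{center}

In degree $14$ the theorem gives all elementary components with $n\ge6$. We do not settle the cases $3\le n\le5$ of that degree.

The main content of Theorem~\ref{main} is the completeness of the list, since many of its entries are known. Most of those with $\n^3=0$ are due to Shafarevich \cite{Sha}. The components $(1,4,3)$ and $(1,6,6,1)$ with $u=6$ come from \cite{IE}, the component $(1,5,5)$ from \cite{GGGL}, and $(1,5,3,4)$ from Huibregtse \cite{Hui}. Non-smoothable algebras with Hilbert function $(1,5,6,1)$ are mentioned in \cite[\S5]{GKS}; see \cite[\S10]{KK} for components with $u=n$. We know of no earlier appearance of the three series with $u<n$.

Instead of decomposing every Hilbert function stratum, we take a general algebra of an unknown elementary component and restrict it by two kinds of deformation. The first moves the scheme along a curve and extends the ray families of \cite{CJN} and \cite[\S3]{GKS}. The second moves a finite subscheme of a blow-up. It is a geometric relative of the block deformations of commuting matrices in \cite[\S4.2]{GKS}, and of the method of \cite{CN} for detaching embedded points. In four variables we combine the two with duality on a complete intersection curve, a form of linkage. Some of the results we quote were obtained by computer, but our own arguments use none.

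Section~\ref{s1} fixes notation and states the quoted results. Section~\ref{s2} describes spaces of cubics with few derivatives, and Section~\ref{s3} constructs the deformations. Section~\ref{s4} contains the tangent space calculations. We prove Theorem~\ref{main} in Section~\ref{s5} and apply it to socle dimension two in Section~\ref{s6}.

\section{Preliminaries}\label{s1}

\subsection{Inverse systems}
The field $\K$ is algebraically closed of characteristic zero. The ring $R=\K[[\alpha_1,\dots,\alpha_n]]$, with maximal ideal $\m$ and space of linear forms $V$, acts on $S=\K[x_1,\dots,x_n]$ by differentiation, written $\circ$. Let $A=R/I$ be a finite algebra with $I\subset\m^2$. We denote its maximal ideal by $\n$, its Hilbert function by $(1,n,h_2,\dots,h_s)$, and its socle dimension by $\tau$.

The inverse system $M=I^\perp\supset S_{\le1}$ is the dual module of $A$ and has $\tau$ minimal generators. Let $M_k\subset S_k$ be its space of leading forms of degree $k$, and put $I_k=M_k^\perp\subset R_k$. A bar denotes reduction modulo $S_{\le1}$, so $\bar M$ is dual to $\n^2$. Let $P_0\subset M_2$ be the space of quadratic leading forms of $\m M$. If $P_0\ne M_2$, we say that $A$ has a \emph{free quadric}.

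For $P\subset S_2$ put $P^{(1)}=\{G\in S_3:V\circ G\subset P\}$. For a subscheme $\Gamma\subset\PP(S_1)$ put $\lin{\Gamma}_k=(I_\Gamma)_k^\perp$. For $x\in S_1$ put $V_x=\{a\in V:a\circ x=0\}$.

We use two standard facts. First, a substitution $\alpha_i\mapsto\alpha_i+\theta_i$ with quadrics $\theta_i$ preserves all $M_k$. It changes a polynomial with leading form $F_k$ by $\sum x_i(\theta_i\circ F_k)$ and terms of lower degree. Second, if $s\le3$, then $M$ is given by a pair $M_2$, $M_3\subset M_2^{(1)}$ and an arbitrary linear map $M_3\to S_2/M_2$ \cite[Proposition 4.3]{CEVV}. Hence every deformation of the pair lifts to $A$.

\subsection{General algebras}
A local algebra is \emph{cleavable} if it is a limit of non-local algebras. This is a closed condition. It does not depend on the embedding, and neither does the set of components through the algebra. So we may take $N=n$.

We call $A$ \emph{general} if $d\ge2$ and $A$ lies in a sufficiently small dense open subset of an elementary component. This subset avoids all other components, and the finitely many constructible invariants used below are constant on it. A small deformation of a general algebra is again general. Thus, to exclude an algebra, it suffices to deform it to a cleavable algebra or to one with different invariants.

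\subsection{Known results}
\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] Gorenstein algebras of degree at most $13$ are smoothable \cite{CJN}. Gorenstein algebras with Hilbert function $(1,6,6,1)$ form an elementary component \cite{IE,CJN}.
\item[(b)] Algebras with Hilbert function $(1,n,r)$ form an elementary component if $3\le r\le\frac{(n-1)(n-2)}6+2$ and $(n,r)\ne(5,4)$ \cite{Sha}, and if $(n,r)=(5,5)$ \cite[Remark 7.2]{GGGL}.
\item[(c)] Algebras with the following Hilbert functions are smoothable: $(1,n,r)$ with $r\le2$ \cite{CEVV}; $(1,4,4)$, $(1,4,5)$, $(1,5,4)$ \cite[\S4.1]{GKS}; $(1,5,r)$ with $r\ge6$ \cite[Theorem 1.1]{Zha}; and $(1,3,6,r)$ with $r\ge0$ \cite[Proposition 1.2]{DJNT}.
\item[(d)] If $h_3=1$ and $s\ge4$, then $A$ is cleavable \cite[\S3]{GKS}.
\item[(e)] Every finite quotient of the complete local ring of a rational double point is smoothable \cite[Theorem 3.3]{Zhe}; see also \cite{CGGS}.
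\end{enumerate}
\end{theorem}

The algebra $A$ has \emph{trivial negative tangents} if every $\psi\in\Hom_R(I,A)$, after subtraction of a derivation with constant coefficients, satisfies $\psi(I\cap\m^k)\subset\n^k$ for all $k$.

\begin{theorem}[{\cite[Theorem 1.2 and \S4]{Jel}}]\label{tnt}
If $A$ has trivial negative tangents, then all algebras near $A$ in the Hilbert scheme are local and have the Hilbert function of $A$.
\end{theorem}

\section{Spaces of cubics with few derivatives}\label{s2}

For a subspace $W\subset S_3$, put $P=V\circ W$ and $p=\dim P$. Let $U=R_2\circ W$ be its space of essential variables and $u=\dim U$. Let $\rho=\dim V\circ F$ be the number of essential variables of a general $F\in W$. For an algebra, these symbols refer to $W=M_3$.

The first lemma is a version of the description of limits of direct sums in \cite{BBKT}.

\begin{lemma}\label{split}
Let $F,G$ be independent cubics with $V\circ G\subset V\circ F$. View them as trilinear forms on $V_0=V/\{a:a\circ F=0\}$, and write $G=F(\phi\,\cdot,\cdot,\cdot)$. If $\phi$ has $k$ invariant factors, then $(F,G)$ deforms, in the same variables, to $(\sum F_i,\sum\lambda_iF_i)$. Here there are at least two summands, in disjoint sets of at most $k$ variables.
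\end{lemma}
\begin{proof}
Let $t$ act by $\phi$, and write $V_0=\bigoplus_{i=1}^k\K[t]/(g_i)$ with $g_{i+1}\mid g_i$. Then $F$ is a functional on $\operatorname{Sym}^3_{\K[t]}V_0=\bigoplus_{i\le j\le l}\K[t]/(g_l)$. Deform the $g_i$ to squarefree polynomials, keeping the divisibilities. The symmetric cube varies flatly, so $F$ extends. The deformed $F$ is the sum of its restrictions to the $\deg g_1\ge2$ eigenspaces.
\end{proof}

\begin{lemma}\label{pencil}
Let $W$ be a pencil with $\rho\le3$ and $\rho<u$. Then $u=\rho+1$ and $W=\lin{wq+F',\,w'q+G'}$, where $U=U'\oplus\lin{w,w'}$ and $q,F',G'\in\K[U']$. In particular $p\ge1+2\operatorname{rank}q$.
\end{lemma}
\begin{proof}
We may assume $U=S_1$. Let $L\subset V$ be the span of the kernels $K_F=\{a:a\circ F=0\}$ of general members $F$. For independent $F,G$, the product $K_FK_G$ kills $W$. By continuity $L^2\circ W=0$. The spaces $K_G$ with $G$ independent of $F$ span $L$, so $L\circ W=L\circ F$.

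Put $U'=L^\perp$. Then $F=\sum_{i=1}^k w_iq_i+F'$, where the $q_i\in\K[U']$ form a basis of $L\circ W$, the $w_i$ are independent modulo $U'$, and $F'\in\K[U']$. If the $q_i$ involve $v$ variables, then $\rho\ge k+v$. Hence $k=1$, and $L$ embeds in $\Hom(W,\K q_1)$. As $K_F$ is a nonzero hyperplane of $L$, we get $\dim L=2$ and $u=\rho+1$. The normal form and the bound on $p$ follow.
\end{proof}

\begin{lemma}\label{net}
Let $\dim W=3$ and $p\le4$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $u=2$;
\item[(ii)] $u=3$ and $p=4$;
\item[(iii)] a general $\alpha\in V$ acts injectively on $P$, and some finite scheme $\Gamma$ of degree $p$ satisfies $\lin\Gamma_2=P$ and $W\subset\lin\Gamma_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (i) and (ii) fail. We first show that $\alpha$ is injective on $P$ and that $\dim P^{(1)}\ge p$.

If $\rho\le2$, a general pencil in $W$ has the form $\lin{x^2w,x^2w'}$ by Lemma~\ref{pencil}. Each general member determines $x$, so $W\subset x^2U$. Then $P=xU$ and $P^{(1)}\supset x^2U$.

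If $\rho=3$, $p=4$ and $u\ge4$, apply Lemma~\ref{pencil} to a general pencil. We get $q=x^2$, and $F',G'$ are proportional modulo $x^2S_1$. So the pencil is $\lin{x^2w+y^3,x^2w'}$ or $\lin{x^2w+xy^2,x^2w'}$. Accordingly, $P$ is $\lin{x^2,xw',xw,y^2}$ or $\lin{x^2,xw',2xw+y^2,xy}$. Injectivity is clear. Besides the pencil, $P^{(1)}$ contains $x^3$ and either $y^3$ or $x^2y$.

If $\rho=p$, the Hessian of a general $F\in W$ is nonzero by the Gordan--Noether theorem, which gives injectivity. The inequality needs proof only for $p=4$. Four distinct cubes are independent, so some pencil $\lin{F,G}\subset W$ contains no cube. Its operator $\phi$ has at most two invariant factors. By Lemma~\ref{split}, $F$ is a limit of Fermat cubics, and $\dim P^{(1)}\ge4$ by semicontinuity.

It follows that $\alpha\colon P^{(1)}\to P$ is bijective. For $a\in V$ let $X_a=a\circ\alpha^{-1}$ on $P$. Then $\alpha\circ X_aq=a\circ q$, and the $X_a$ commute because $\alpha\circ X_aX_bq=ab\circ\alpha^{-1}q$. Moreover
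\[ab\circ q=\alpha^2\circ X_aX_bq,\qquad abc\circ G=\alpha^2\circ X_aX_bX_c(\alpha\circ G)\quad(G\in P^{(1)}).\]
So $P^*$ is a cyclic module, generated by $\alpha^2$, over the ring of the affine chart $\alpha=1$. It defines the required $\Gamma$.
\end{proof}

\section{Degeneration methods}\label{s3}

\subsection{Moving along a curve}

\begin{lemma}\label{curve}
Let $O=R/\fq$ be Cohen--Macaulay of dimension one, and let $\fa\subset\m$ be an ideal with $\fa\cap\fq\subset I$. Let $\varphi$ be an element of the total ring of fractions of $O$ with $\varphi IO\subset\fa O$. Then the elements
\[f+tg\qquad(f\in I,\ g\in\fa,\ g=\varphi f\text{ in }O)\]
define a flat deformation of $A$ over $\K[[t]]$ whose fibres contain the origin. If $\varphi$ is not integral over $O$, then $A$ is cleavable.
\end{lemma}
\begin{proof}
Put $J=I\cap\fq$. Multiplication by $\varphi$ gives $\psi\colon I/J=IO\to\fa O=\fa/(\fa\cap\fq)\to R/J$. Let $\iota\colon I/J\to R/J$ be the inclusion. The map $\iota+t\psi$ is injective modulo $t$, so its cokernel is flat, with special fibre $A$. A non-integral $\varphi$ has a pole on some branch of $O$. The lift of this branch given by $t=-1/\varphi$ is a second curve in the support of the family.
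\end{proof}

\begin{corollary}\label{ray}
Let $\fp$ be the ideal of a smooth curve. If some $g\in\m\setminus(\fp+I)$ satisfies $g\fp\subset I$, then $A$ is cleavable. In particular, if $A$ is not cleavable and $x^k\in M$ for a linear form $x$, then $x^k\in V_x\circ M+\K$.
\end{corollary}
\begin{proof}
Take $\fq=\fp$, $\fa=(g)$ and $\varphi=g/f$, where $f$ generates $IO$. For the second claim take $\fp=(V_x)$. If it failed, we could choose $g$ orthogonal to $V_x\circ M+\K$ but not to $x^k$.
\end{proof}

\begin{lemma}\label{cone}
Let $s=3$, and let $\Gamma$ be a finite scheme with $\lin\Gamma_2\subset M_2$ and $M_3\subset\lin\Gamma_3$. Then $A$ is not general in either of the following cases.
\begin{enumerate}
\item[(a)] $\Gamma$ imposes independent conditions on quadrics.
\item[(b)] $\Gamma=\{l_i\}$ is reduced, the $l_i^3$ are independent, and the $l_i^2$ satisfy a single relation $\sum c_il_i^2=0$, with all $c_i\ne0$. Moreover $\rho=u$ and $h_3>\binom{n-u+1}2$.
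\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fq=I_\Gamma$. Let $\fa$ be the sum of $\m^3$ and a complement of $\fq_2$ in $R_2$. Then $\fa\cap\fq=\fq_{\ge3}\subset I$, $\fa O=O_{\ge2}$ and $IO\subset O_{\ge3}$. In case (a), apply Lemma~\ref{curve} with $\varphi=1/\alpha$ for a general $\alpha\in V$.

In case (b), suppose that $A$ is general. The quadratic terms of the cubics in $M$ are then general, and $h_3>\dim S_2/US_1$. So $M$ contains some $F+Q$, where the cubic form $F$ has $u$ essential variables and $Q\in US_1$. A substitution removes $Q$, and then $F=\sum a_il_i^3\in M$. The degree three parts of elements of $IO$ lie in the hyperplane $\sum a_iv_i=0$ of $O_3=\K^\Gamma$, while $O_2$ is the hyperplane $\sum c_iv_i=0$. Take $\varphi=(a_i/c_i)_i$ in degree $-1$.
\end{proof}

\subsection{Moving on a blow-up}

\begin{lemma}\label{blow}
Let $Y$ be smooth and $\pi\colon Y\to\A^n$ proper and an isomorphism outside the origin. Let $\fb$ be an $\m$-primary ideal, and assume that $\m\cO_Y$ and $\fb\cO_Y$ are invertible. Let $D\ne\emptyset$ be a finite subscheme supported on $\pi^{-1}(0)$. Define
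\[J_0=\ker(\fb\to\fb\cO_Y\otimes\cO_D),\qquad J_1=\ker(\m\fb\to\m\fb\cO_Y\otimes\cO_D).\]
If the first map is surjective and $J_1\subset I\subset J_0$, then $A$ is cleavable.
\end{lemma}
\begin{proof}
A general linear form generates $\m\cO_Y$ along $D$, so the second map is surjective too. Translating in \'etale coordinates, move $D$ in a flat family $D_t$ that leaves $\pi^{-1}(0)$. The kernels $J_1(t)\subset J_0(t)$ are flat families of ideals of the polynomial ring, and $\m J_0(t)\subset J_1(t)$. Extend $I/J_1$ to a subbundle of $J_0(t)/J_1(t)$. This gives a flat family of ideals whose support contains the origin and $\pi(D_t)$.
\end{proof}

\begin{corollary}\label{divide}
Suppose that $s\ge3$, that $\n^2=\alpha\n$ for some $\alpha\in V$, and that $T=(0:\alpha)\cap\n^2$ lies in $\Soc A$. Then $A$ is cleavable.
\end{corollary}
\begin{proof}
For $a\in V$ define $X_a$ on $\n^2/T$ by the equality $\alpha X_aw=aw$ in $A$. These operators commute, since $\alpha X_aX_b(\alpha c)=abc$. They make $\n^2/T$ a module over the chart $\K[\alpha,\alpha_1/\alpha,\dots,\alpha_n/\alpha]$ of the blow-up of the origin. The module is generated by $\alpha^2$, so it defines a subscheme $D$. For $\fb=\m^2$, the first map of Lemma~\ref{blow} is the projection $\m^2\to\n^2/T$. The second map, followed by multiplication by $\alpha$, is the projection $\m^3\to\n^3$. Hence $J_1\subset I\subset J_0$.
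\end{proof}

\subsection{Restrictions on general algebras}

\begin{lemma}\label{basic}
Let $A$ be general.
\begin{enumerate}
\item[(a)] For $a\in\n\setminus\n^2$, the ideal $a\n$ needs at least two generators. In particular $\Soc A\subset\n^2$ and $S_{\le1}\subset\m M$.
\item[(b)] If $s\ge3$, then $\dim P_0\ge3$.
\item[(c)] If $A$ has a free quadric, then $P_0^{(1)}=M_3$, and $x^2\in M_2$ implies $x^3\in M_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $a\n$ is principal. Then $A/(0:a)$ has embedding dimension at most one, so $a$ kills the ideal $\fp$ of a smooth curve. If $a\n=0$ or $a^2\ne0$, we can take $a\notin\fp A$, and Corollary~\ref{ray} applies. Otherwise choose $0\ne\sigma\in a\n\cap\Soc A$ and a functional $\lambda$ on $\n/\n^2$ with $\lambda(a)=1$. Deform the product on $\n$ to $bc+t\lambda(b)\lambda(c)\sigma$. For general $t$, the space $aA$ is unchanged and is still spanned by the elements $\alpha^ja$ for one $\alpha$. Now $a^2\ne0$.

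(b) The dual of $P_0$ is $\n^2/(\n^3+\Soc A)$. Suppose it has dimension two. Two independent quadrics have independent gradients at a general point, so this space has a basis $\alpha^2,\alpha\beta$. These elements generate $\n^2/\Soc A$ over $\K[[\alpha]]$. Hence some $g=\beta^2-a\alpha^2-b\alpha\beta$ with $a,b\in\K[[\alpha]]$ maps to the socle. We can also choose the remaining coordinates $\zeta_i$ with $\alpha\zeta_i\in\Soc A$, and then $\zeta_i\n^2=0$.

Put $\fq=(g,\zeta_1,\zeta_2,\dots)$ and $\fa=(\alpha^2,\alpha\beta)$. Then $\fa\cap\fq=(\alpha g)+\sum\zeta_i\fa\subset I$. Since $\fq\cap\m^2$ maps to the socle, $IO\subset\m^3O=\alpha\fa O$. Apply Lemma~\ref{curve} with $\varphi=1/\alpha$. If $\dim P_0=1$, omit $\beta$ and $g$.

(c) Write $M=M'\oplus\K Q$ with $\m M\subset M'$ and $Q$ a quadric. If $G\in P_0^{(1)}\setminus M_3$, the inverse systems $M'\oplus\K(Q+tG)$ have larger $h_3$. This proves the first claim. If $x^2\in M_2$, then $x^2\in P_0$ by Corollary~\ref{ray}, so $x^3\in P_0^{(1)}$.
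\end{proof}

The next lemma extends to socle dimension two the splitting of a square from a Gorenstein dual generator \cite{CJN}.

\begin{lemma}\label{two}
Let $A$ be general and $F\in M$ a general element. If $\bar M/R\bar F$ is cyclic of length at most two, then $\dim\m\bar F/\m^2\bar F=n$.
\end{lemma}
\begin{proof}
Otherwise the ideal $Z_F=\{a:a\circ F\in S_{\le1}\}$ is not contained in $\m^2$. We have $\tau\le2$. If $\tau=1$, then $Z_F\n\subset\Soc A$, contradicting Lemma~\ref{basic}(a).

So let $F,G$ be minimal generators. For quadrics $Q,Q'$ near zero, the modules $M'=\m M+\lin{F+Q,G+Q'}$ form a deformation of $M$ with $\bar M'\cong\bar M$. Put $F_\lambda=F+Q+\lambda(G+Q')$. The ideal $Z_\lambda=Z_{F_\lambda}$ does not depend on $Q,Q'$. On an open set of general $\lambda$, choose $a_i(\lambda)\in Z_\lambda$ forming a basis modulo $\m^2$. Let $\Delta(\lambda,Q,Q')$ be the determinant of the matrix of constants $(a_ia_j\circ F_\lambda)$.

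The quadric $Q+\lambda Q'$ can be prescribed at two values of $\lambda$. So for some $(Q,Q')$ the function $\Delta$ of $\lambda$ has an isolated zero. Hence the hypersurface $\Delta=0$ dominates the space of pairs $(Q,Q')$.

At a zero of $\Delta$ there is $a\in Z_\lambda\setminus\m^2$ such that $Z_\lambda$ kills $a\circ F_\lambda$. Now $Z_\lambda$ is the annihilator of $\m^2F_\lambda$, so $a\circ F_\lambda\in\m^2F_\lambda$. Thus some $b\in\m\setminus\m^2$ kills $F_\lambda$. In the algebra of $M'$, the ideal $b\n$ lies in the dual of $\bar M'/R\bar F_\lambda$. All submodules of this dual are cyclic, contradicting Lemma~\ref{basic}(a).
\end{proof}

Suppose that $s=4$ and $M_4=\lin{x^4}$, and let $F=x^4+F_3+\cdots\in M$. The only constraints on the data $(M_2,M_3,F_3)$ are
\begin{equation}\label{data}
x^3\in M_3\subset M_2^{(1)},\qquad V_x\circ F_3\subset M_2.
\end{equation}
The quadratic terms of the generators are arbitrary, so deformations of these data lift to $A$.

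\begin{lemma}\label{tail}
Let $A$ be non-cleavable.
\begin{enumerate}
\item[(a)] In the situation of \eqref{data}, we have $x^2\in V_x\circ M_3$ and $V\circ F_3\not\subset M_2+xS_1$.
\item[(b)] If $s=5$, $h_4=1$ and $F\in M$ has degree five, then $RF$ has at least two independent cubic leading forms.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substitutions change $F_3$ by any element of $x^2S_1$. If $x^2\notin V_x\circ M_3$, choose $\theta\in R_2$ that kills $V_x\circ M_3$ but not $x^2$. After a substitution, $\theta$ also kills $V_x\circ F_3$. Then $x^2\notin V_x\circ M+\K$, contradicting Corollary~\ref{ray}. If $V\circ F_3\subset M_2+xS_1$, a substitution gives $V\circ F_3\subset M_2$. Then $x^3\in M$ while $V_x\circ M\subset S_{\le2}$, again contradicting Corollary~\ref{ray}.

(b) Otherwise, by \cite[Example 4.4]{CJN}, we may write $F=x^5+g$ with $\deg g\le3$ and $\partial_x^2g=0$. Once more $x^3\in M$ and $V_x\circ M\subset S_{\le2}$.
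\end{proof}

\section{Algebras with trivial negative tangents}\label{s4}

The first calculation uses cocycles, as in \cite{Sha}. Its main step concerns a square-zero module of the kind studied in \cite{JS}.

\begin{proposition}\label{tnt1}
Let $U\subset S_1$ have dimension $u$ and codimension $k\ge2$. Let $e\in\{2,3\}$ and $u\le(e-1)k$. Let $P\subset\K[U]_2$ be one of the following:
\begin{enumerate}
\item[(a)] $u\in\{3,4\}$, and $P=V\circ F$ for a general cubic $F\in\K[U]$;
\item[(b)] $(u,k,e)=(4,2,3)$, and $P$ is general of dimension $3$ or $4$.
\end{enumerate}
Let $T^*\subset S_2$ be a general subspace of dimension $e$. Then the graded algebra with $M=S_{\le1}\oplus P\oplus T^*\oplus P^{(1)}$ has trivial negative tangents. Here $P^{(1)}=\lin F$ in case (a), and $P^{(1)}=0$ in case (b).
\end{proposition}
\begin{proof}
In case (a), sums of cubics in disjoint variables have at most $9<10$ or $17<20$ parameters. So $P^{(1)}=\lin F$ by Lemma~\ref{split}. In case (b), five general quadrics in four variables generate all cubics, as the $\alpha_i^2$ and $(\sum\alpha_i)^2$ do. So $P^{(1)}=0$. In both cases,
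\begin{equation}\label{scalar}
\text{an endomorphism of $U^*$ that is self-adjoint for all forms in $P$ is scalar.}
\end{equation}
In (a), such an endomorphism defines an element of $P^{(1)}$. In (b), diagonalize two of the forms and use a third.

Put $Z=U^\perp\subset V$ and $T=P^\perp\subset A_2$. Then $T$ is dual to $T^*$, and $ZV\subset T\subset\Soc A$. For $\varepsilon\in T^*$ let $K_\varepsilon=\{a\in V:\varepsilon(aZ)=0\}$. We need four properties of a general $T^*$.
\begin{enumerate}
\item[(G1)] $ZZ=T$.
\item[(G2)] $\zeta V=T$ for every nonzero $\zeta\in Z$. Equivalently, $K_\varepsilon$ has codimension $k$ for all $\varepsilon\ne0$.
\item[(G3)] The map $V\to\Hom(Z,T)$ is injective.
\item[(G4)] For general $\varepsilon$, a linear map $K_\varepsilon\to T^*$, $a\mapsto\eta_a$, with $\eta_a(b\zeta)=\eta_b(a\zeta)$ for all $\zeta\in Z$, has image in $\K\varepsilon$.
\end{enumerate}
(G1) holds because $e\le\binom{k+1}2$. (G2) holds because $\zeta\circ\varepsilon=0$ imposes $n>k+e-2$ conditions.

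For the other two, one example suffices. Write $S_1=U\oplus\lin{z_1,\dots,z_k}$ and take $\varepsilon=\sum z_i^2$, so that $K_\varepsilon\cong U^*$. Take the other quadrics in $\sum z_iU$, defining an injection $U^*\to(Z^*)^{e-1}$. This gives (G3), and also (G4) if $e=2$. If $e=3$, let the image contain $a_1=(z_1,0)$, $a_2=(z_2,z_1)$ and $a_3=(0,z_2)$. Write $\eta_{a_i}=(\lambda_i,\mu_i)$ modulo $\varepsilon$. The equations are
\[\mu_1z_2=\lambda_3z_1,\qquad\lambda_1z_2+\mu_1z_1=\lambda_2z_1,\qquad\mu_2z_2=\lambda_3z_2+\mu_3z_1,\]
so all $\lambda_i,\mu_i$ vanish. Pairing any other $a$ with $a_1$ and $a_3$ gives $\eta_a\in\K\varepsilon$.

\emph{Step 1: $I$ is generated by quadrics.} Let $G\in M_2^{(1)}$, and let $\eta_a$ be the $T^*$-component of $a\circ G$. Then $\eta_a(b\zeta)=\eta_b(a\zeta)$. Suppose that $\eta$ has rank $j>0$. Its kernel lies in every $K_{\eta_b}$, so $k\le j$ by (G2) and $j<e$ by (G3). Thus $k=j=2$ and $e=3$. The kernel, of dimension $n-2\ge3$, then embeds in $Z^*$ by (G3), which is absurd. So $M_2^{(1)}=P^{(1)}$. No nonzero quartic has all its derivatives in $P^{(1)}$, and the claim follows.

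\emph{Step 2: normalizing a cocycle.} A tangent vector of degree $-1$ deforms the product by a symmetric bilinear map $f$ of degree $-1$, for which
\begin{equation}\label{cocycle}
af(b,c)+f(a,bc)\quad\text{is symmetric in }a,b,c.
\end{equation}
We may change $f$ by the coboundary $g(ab)-ag(b)-bg(a)$ of a linear map $g$ of degree $-1$. This changes the tangent vector by a constant derivation. Below, $a,b\in V$, $\zeta,\zeta'\in Z$ and $t\in T$.

First, $f(Z,T)\subset T$. In case (a), the triple $(a,\zeta,t)$ gives $af(\zeta,t)=0$, and $T=A_2\cap\Soc A$. In case (b), the triple $(\zeta,\zeta',a)$ gives $f(\zeta,\zeta'a)\equiv f(\zeta',\zeta a)$ modulo $T$. There $V\cong\Hom(Z,T)$, so we can take $\zeta a=0$ and $\zeta'a=t$.

The triple $(a,\zeta,\zeta')$ now gives $af(\zeta,\zeta')+f(a,\zeta\zeta')\in T$. So $f\colon\operatorname{Sym}^2Z\to V/Z$ factors through $T$. A coboundary makes $f(Z,Z)\subset Z$, and then $f(V,T)\subset T$ by (G1). By the triple $(a,b,\zeta)$ and \eqref{scalar}, the map $f(\cdot,\zeta)$ is scalar on $V/Z$. The coboundary of a map $V\to\K$ makes $f(V,Z)\subset Z$.

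\emph{Step 3: the cocycle is trivial.} For $a,b\in K_\varepsilon$, \eqref{cocycle} gives $\varepsilon f(a,b\zeta)=\varepsilon f(b,a\zeta)$. By (G4), $\varepsilon f(a,\cdot)=\lambda_\varepsilon(a)\varepsilon$ for $a\in K_\varepsilon$. By (G2), the $K_\varepsilon$ form a vector bundle $\mathcal K$ on $\PP(T^*)$, with an exact sequence
\[0\to Z\otimes\cO(-1)\to V^*\otimes\cO\to\mathcal K^\vee\to0.\]
The $\lambda_\varepsilon$ form a section of $\mathcal K^\vee$. Since $H^0(\mathcal K^\vee)=V^*$, they come from a single $\lambda\in V^*$, and the $K_\varepsilon$ span $V$. Twisting the sequence by $\cO(1)$ shows that $f(a,t)-\lambda(a)t=ag(t)$ for some $g\colon T\to Z$. After a coboundary, $f(a,t)=\lambda(a)t$.

Fix $\zeta$ and put $\sigma(b)=f(b,\zeta)-\lambda(b)\zeta\in Z$. By \eqref{cocycle}, $a\sigma(b)=b\sigma(a)$. For $a\in K_\varepsilon$ this gives $\varepsilon(V\sigma(a))=0$, so $\sigma(a)=0$ by (G2). Hence $f(b,\zeta)=\lambda(b)\zeta$. The symmetry of $f$ forces $\lambda|_Z=0$. After the coboundary of $\lambda$, we have $f(V,Z)=f(V,T)=0$. Then $\zeta f(a,b)=-f(\zeta,ab)$. By (G3), $f$ vanishes on $I_2$, so the tangent vector is now zero by Step~1.

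\emph{Step 4: lower degrees.} Only degree $-2$ remains. Let $\psi\colon I_2\to\K$ be a nonzero tangent vector. By Step~3, each $a\psi$ is a constant derivation $\partial(a)$. The map $a\mapsto\partial(a)$ is injective, hence bijective. So all constant derivations kill $\ker\psi\ne0$, which is impossible.
\end{proof}

For $n=5$, the next proposition recovers the component of \cite{Hui}.

\begin{proposition}\label{tnt2}
For every $n\ge5$, some algebra with Hilbert function $(1,n,3,4)$ has trivial negative tangents.
\end{proposition}
\begin{proof}
Write $V=\lin{\alpha,\beta}\oplus Z$ and $T=\K[\alpha,\beta]_3$. Let $b\colon\operatorname{Sym}^2Z\to T$ be general. It is surjective, and only scalars are self-adjoint for it. Let $I$ be generated by $(\alpha,\beta)^4$, the products $a\zeta$, and the elements $g_{\zeta\zeta'}=\zeta\zeta'-b(\zeta,\zeta')$, where $a\in\lin{\alpha,\beta}$ and $\zeta,\zeta'\in Z$. The initial forms of these generators generate the initial ideal. Let $\psi\in\Hom(I,A)$.

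From $\beta\psi(\alpha\zeta)=\alpha\psi(\beta\zeta)$ we get $\psi(a\zeta)\equiv c(\zeta)a+\sigma_a(\zeta)$ modulo $\n^2$, with $\sigma_a\in\operatorname{End}Z$. Subtracting a derivation, assume $c=0$. Then
\[\psi(a\,b(\zeta,\zeta'))=\zeta'\sigma_a(\zeta)-a\psi(g_{\zeta\zeta'}).\]
So $\sigma_a$ is self-adjoint, hence scalar. Another derivation makes it zero.

Now $\psi(at)=a\gamma(t)$ for a linear map $\gamma\colon T\to\K[\alpha,\beta]_{\le2}$. For every quadric $\theta$ in $\alpha,\beta$ we have $\alpha\gamma(\beta\theta)=\beta\gamma(\alpha\theta)$. Thus $\gamma$ extends to a homomorphism $(\alpha,\beta)^3\to\K[\alpha,\beta]$ that lowers degrees, and so $\gamma=0$. Therefore $\psi$ kills $(\alpha,\beta)^4$, and $\psi(g_{\zeta\zeta'})\in Z+T$.

Let $\zeta*\zeta'$ be the $Z$-component of $\psi(g_{\zeta\zeta'})$. The element $\zeta''g_{\zeta\zeta'}-\zeta g_{\zeta'\zeta''}$ lies in $Z(\alpha,\beta)^3$, which $\psi$ kills. So $\zeta\mapsto\zeta*\zeta'$ is self-adjoint, hence scalar. By symmetry $*=0$. Thus $\psi$ does not lower the order of any generator.
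\end{proof}

\section{Components of Hilbert schemes}\label{s5}

Let $A$ be a general algebra in the range of Theorem~\ref{main}. Then $\dim\n^2\le7$ if $n\ge5$, and $d\le13$ if $n\le4$. By Lemma~\ref{basic}, $s\ge2$, and $h_2\ge3$ if $s\ge3$.

\subsection{Embedding dimension at most three}

\begin{proposition}\label{three}
We have $n\ge4$.
\end{proposition}
\begin{proof}
Planar schemes are smoothable, so let $n=3$. Suppose first that $h_2\le5$. We show that a general $f\in I$ defines a rational double point, so that Theorem~\ref{known}(e) applies. The singularity is isolated. It has type $A$ if $I_2$ contains a quadric of rank at least two. This holds if $h_2\le4$. By generality it also holds if $h_2=5$ and $s\le3$, since $\dim M_2^{(1)}=7$ for every conic.

Otherwise $I_2=\lin{\zeta^2}$ and $s\ge4$. If $h_3\le2$, the image of $I_3$ modulo $\zeta$ has dimension at least two. The cubic term of $f$ modulo $\zeta$ is then not a cube, and the type is $D$. If $h_3=3$, that cubic term is nonzero and $\m^5\subset I$. The quintic terms of $f$ are then general, and the type is $D$ or $E$.

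If $h_2=6$, Theorem~\ref{known}(c,d) leaves only $(1,3,6,2,1)$. Let $F=F_4+F_3+\cdots\in M$. If $F_4=x^4$, then $M_3=\lin{x^3,H}$ with $H$ a general cubic, contradicting Lemma~\ref{tail}(a). Otherwise $M=RF+S_{\le2}$, and by generality $F_4$ is a general form in $x,y$. A substitution gives $F_3\in z^2S_1$. Let $\alpha,\beta,\zeta$ be dual to $x,y,z$, and let $g(\alpha,\beta)$ be a cubic killing $F_4$. Lemma~\ref{curve} applies with $\fq=(g,\zeta)$, $\fa=(\alpha,\beta)^2$, and $\varphi$ the inverse of a general linear form. Indeed, $\fa\cap\fq=(g)+\zeta\fa\subset I\subset\m^3$.
\end{proof}

\subsection{Hilbert functions $(1,n,r)$ and $(1,n,r,1)$}

\begin{proposition}\label{square}
In our range, the components with $s=2$ are those of Table~1.
\end{proposition}
\begin{proof}
Each locus $(1,n,r)$ is irreducible. Theorem~\ref{known}(b) gives all the listed ones except $(1,6,6)$ and $(1,6,7)$. These two follow from Proposition~\ref{tnt1}(b) and Theorem~\ref{tnt}.

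By Theorem~\ref{known}(c), it remains to smooth a general algebra $(1,4,r)$ with $6\le r\le8$. Take $10-r$ general affine quadrics whose leading forms span $I_2$. They define a reduced complete intersection, on which polynomials of degree at most two restrict to a space of dimension $5+r$. Choose $5+r$ points on it that impose independent conditions on this space. Contracting them to the origin gives $A$.
\end{proof}

Let $\X_{n,r,u}$ be the locus of algebras $(1,n,r,1)$ with a given $u$. It is irreducible, since such an algebra is obtained by choosing in turn $U$, a cubic $F\in\K[U]$, a space $M_2\supset V\circ F$, and a quadratic term.

\begin{proposition}\label{onecubic}
In our range, the components with $h_3=1$ are those of Table~1.
\end{proposition}
\begin{proof}
We have $s=3$ by Theorem~\ref{known}(d), and $u\ge3$ by Lemma~\ref{basic}(b). Write $M_3=\lin F$ and $M_2=P\oplus T^*$. Put $e=\dim T^*=r-u$, $Z=U^\perp$ and $k=n-u$. If $e\le1$, then $k=0$ by Lemma~\ref{two}.

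\emph{Suppose $u\in\{3,4\}$ and $u>(e-1)k$.} Then $n>ek$, so some nonzero $\gamma\in V$ satisfies $\gamma Z\circ T^*=0$. We have $\gamma\notin Z$, since either $Z=0$ or $T^*$ contains a form that is nondegenerate on $Z$. By Sylvester's theorem, $F=\sum_{i=0}^ul_i^3$ with $l_i\in U$ general. In particular $\gamma$ vanishes at none of the points of $\Gamma=\{l_i\}$. For $\zeta\in Z$ we have $\gamma\zeta\in\n^3=\gamma\n^2$, so after a substitution $\gamma Z\subset I$.

Let $\fq=I_\Gamma$. Choose a complement $V'$ of $Z$ in $V$, and a complement $L\supset\gamma V'$ of $\fq_2$ in $R_2$. Put $\fa=(\gamma)+L+\m^3$. Then $\fa\cap\fq=\gamma Z+\fq_{\ge3}\subset I$. The image of $P^\perp$ in $O_2=\K^\Gamma$ is spanned by an element $f$ with $\sum f(l_i)l_i=0$, so no $f(l_i)$ is zero. Since $IO\subset\K f+O_{\ge3}$, Lemma~\ref{curve} applies with $\varphi=\gamma/f$. Thus $A$ is cleavable.

\emph{Suppose $(u,e,k)$ is $(3,4,1)$ or $(3,3,2)$.} There is a cubic $G$ with $0\ne Z\circ G\subset T^*$. This is clear for $k=1$. For $k=2$, the condition $\zeta_1\circ q_2=\zeta_2\circ q_1$ on $q_1,q_2\in T^*$ consists of five equations in six unknowns, and a solution integrates to $G$. The cubic $F+tG$, with the quadrics $V'\circ(F+tG)+T^*$, gives a deformation with larger $u$. So $A$ is not general.

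The locus $\X_{5,5,5}$ is smoothable by Theorem~\ref{known}(a). Only the last four rows of Table~1 remain.

\emph{Existence.} The locus $\X_{6,6,6}$ is given by Theorem~\ref{known}(a). By Proposition~\ref{tnt1}(a) and Theorem~\ref{tnt}, a general graded member of each of
\[\X_{n,5,3}\ (n\ge6),\qquad\X_{n,6,3}\ (n\ge5),\qquad\X_{n,6,4}\ (n\ge8)\]
lies on an elementary component with the same Hilbert function. The general value of $u$ on that component is at least the given one. The exclusions above identify this component as $\X_{n,5,3}$, $\X_{5,6,5}$ or $\X_{n,6,4}$, except when we start from $\X_{n,6,3}$ with $n\ge6$.

In that case, suppose $u$ increases along a family $(M_2(t),F_t)$. Write $M_2(t)=V'\circ F_t\oplus T^*(t)$. Lift a basis of $Z$ to elements $\zeta_i(t)$ with $\zeta_i(t)\circ F_t\in T^*(t)$. These quadrics are not all zero. Dividing by their largest common power of $t$ gives $q_i\in T^*$, not all zero, with $\zeta_i\circ q_j=\zeta_j\circ q_i$. For $k\ge3$ and general $T^*$ there is no such solution. Indeed, take the basis $\sum z_j^2$, $\sum\lambda_jz_j^2$, $\sum z_jl_j$, with distinct $\lambda_j$ and pairwise independent $l_j\in U$. The coordinates $(a_i,b_i,c_i)$ of $q_i$ satisfy $a_i+b_i\lambda_j=0$ and $c_il_j=c_jl_i$ for all $j\ne i$. So they vanish.
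\end{proof}

From now on $h_3\ge2$.

\subsection{Embedding dimension at least five}

\begin{proposition}\label{five3}
If $n\ge5$ and $s=3$, the Hilbert function is $(1,n,3,4)$.
\end{proposition}
\begin{proof}
The other possibilities are $h_3=3$, $h_2\le4$ and $h_3=2$, $h_2\le5$. Here $P_0=P$.

Let $h_3=3$, and use Lemma~\ref{net}. In case (iii), Lemma~\ref{cone}(a) applies. It also applies in case (i), with $\Gamma$ defined by a binary cubic that kills $M_3$. In case (ii), $P$ is orthogonal to a pencil of conics. If this pencil is a complete intersection, take it as $\Gamma$. Otherwise the conics have a common factor and $\dim P^{(1)}=5$. By generality $P=\K[x,y]_2+\lin{z^2}$. Then $M_3\subset\K[x,y]+\lin{z^3}$, and Corollary~\ref{ray} applies to $z^2$.

Let $h_3=2$. Suppose $\rho=p$. In Lemma~\ref{split}, some summand has at most two variables, because $p\le5$. A general binary cubic is a sum of two cubes. So after a deformation, $x_1^2\in M_2$ and $M_3\subset\lin{x_1^3}+\K[x_2,\dots,x_n]$. This contradicts Corollary~\ref{ray}.

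If $p=\rho+1$ and there is no free quadric, Lemma~\ref{two} gives $n=\rho\le4$, a contradiction. Thus either $p\ge\rho+2$, or $p=\rho+1\le4$ and there is a free quadric. In both cases $\rho\le3$, and $u\le4$ by Lemma~\ref{pencil}.

Suppose $p=5$. In four variables, the pairs $(P,M_3)$ are cut out of $\Gr(5,10)\times\Gr(2,20)$ by $40$ equations. So every component has dimension at least $21$. Pencils with $u\le3$ have $19$ parameters, and those of Lemma~\ref{pencil} with $u=4$ have at most $4+2+8$. Hence a deformation increases $\rho$.

Suppose $p\le4$. If $\rho=u$, then $(u,p)$ is $(2,3)$ or $(3,4)$, and $\dim P^{(1)}\ge4$. If $\rho<u$, then $q=x^2$ in Lemma~\ref{pencil}, and $x^3\in P^{(1)}\setminus M_3$; here $p=3$ if $\rho=2$. In all these cases $p=\rho+1$, and there is no free quadric by Lemma~\ref{basic}(c). This was excluded above.
\end{proof}

\begin{proposition}\label{five4}
If $n\ge5$, then $s\le3$.
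\end{proposition}
\begin{proof}
Let $s\ge4$ and let $F\in M$ be general. Suppose that $RF$ has two independent cubic leading forms. Then $\dim\m^2\bar F\ge2$ and $\dim R\bar F\ge5$, so $\bar M/R\bar F$ has length at most two. If it were not cyclic, we would have $\m\bar M\subset R\bar F$ and $\dim P_0=2$, contradicting Lemma~\ref{basic}(b). So Lemma~\ref{two} applies and gives $\dim R\bar F\ge1+n+2\ge8$, which is impossible.

Hence $RF$ has one cubic leading form. The only Hilbert function with $s\ge5$ is $(1,n,3,2,1,1)$, and Lemma~\ref{tail}(b) excludes it. So we are in the situation of \eqref{data}, with $(h_2,h_3)=(3,3)$, or with $h_2\le4$ and $h_3=2$.

In the first case, apply Lemma~\ref{net} to $M_3$. If $u=2$, then $M_2=\K[x,y]_2$, and \eqref{data} gives $F_3\in\K[x,y]+x^2S_1$. This contradicts Lemma~\ref{tail}(a). Otherwise $\n^2=\alpha\n$. The kernel of $\alpha$ on $\n^2$ has dimension $h_2=3$ and contains the socle. Since $\tau\ge3$, it equals the socle, and Corollary~\ref{divide} applies.

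In the second case write $M_3=\lin{x^3,H}$. Set $x=1$, so that forms become polynomials and $V_x$ acts by partial derivatives. For a polynomial $g$, let $\partial g$ be the span of $1$ and its partial derivatives, and put $m(g)=\dim\partial g-1$. Modulo affine functions, $g$ is a polynomial in $m(g)$ linear forms. By Lemma~\ref{tail}(a), we may write $H=y+H'$, where $H'$ has order at least two and does not involve $y$. Then $p=m(H)+2$.

\emph{Suppose $m(H)\ge1$.} If $m(H)=1$, we may take $H=y+z^3$ or $H=y+z^2$. Then $P=\lin{1,y,z^2}$ or $P=\lin{1,z,2y+z^2}$, and $P^{(1)}\ne M_3$. If $m(H)\ge2$, then $P=M_2$. Either way there is no free quadric, so $\tau=2$.

Some $g$ has $\partial g\subset P$ and $m(g)\ge2$. In the three cases we can take $y^2+z^3$, $2yz+z^3/3$ and $H$. Adding $tg$ to $F_3$ shows that $m(F_3)\ge2$, by generality. Thus $\dim R\bar F=3+m(F_3)\ge5$. Lemma~\ref{two} gives $n=1+m(F_3)\le4$, a contradiction.

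\emph{Suppose $H=y$.} Put $H_t=((1+ty)^3-1)/3t$ and $y_t=y+ty^2/2$. The derivatives of the pencil $\lin{x^3,H_t}$ span $\lin{1,y_t}$. If $y\notin\partial F_3$, keep $F_3$ fixed. Replace $y$ by $y_t$ in a basis of $M_2$ that extends a basis of $\partial F_3$.

Otherwise $y\equiv\beta\circ F_3$ modulo constants, for some $\beta\in V_x$. Choose a cubic $g$ in the $m(F_3)$ variables of $F_3$ with $\beta\circ g=y^2/2$. Then $\partial(F_3+tg)$ has constant dimension and contains $y_t$. Add to it a fixed complement of $\partial F_3$ in $M_2$.

In both cases we have deformed the data \eqref{data}. For $t\ne0$ the space of cubics is $\lin{x^3,(x+ty)^3}$, contradicting Lemma~\ref{tail}(a).
\end{proof}

\subsection{Embedding dimension four}

\begin{proposition}\label{four}
There is no general algebra with $n=4$, $d\le13$ and $h_3\ge2$.
\end{proposition}
\begin{proof}
We have $3\le h_2\le6$, and $A$ is not Gorenstein by Theorem~\ref{known}(a). Let $B\subset\PP^3$ be the scheme defined by $I_2$. We use the following consequence of Lemma~\ref{basic}(c):
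\begin{equation}\label{nofree}
\text{if $\dim B\ge1$ and $h_3\le3$, then $M\ne RF+(M\cap S_{\le2})$ for every $F$.}
\end{equation}
Indeed, some $l\in B$ has $l^3\notin M_3$, so there is no free quadric, and equality would make $A$ Gorenstein. In particular, if $\dim B\ge1$ and the Hilbert function is $(1,4,h_2,2,1)$, then $M_4$ is spanned by a fourth power.

\emph{Step 1: either $B$ is finite, or its positive-dimensional part is a reduced line $C$ and $xS_1\not\subset M_2$ for all $x\in C$.}

A non-planar curve $C'$ has $\dim\lin{C'}_2\ge4+\min(3,\deg C')$, as a general plane section shows. So if the claim fails, one of the following holds:
\begin{enumerate}
\item[(1)] $M_2\supset\lin{C'}_2$ for a conic $C'$;
\item[(2)] $M_2\supset xS_1+\lin{y^2}$;
\item[(3)] $h_2=6$ and $M_2=\lin{C'}_2$, where $C'$ is a pair of skew lines or a double line of genus $-1$.
\end{enumerate}

Let $h_2=6$, so that $h_3=2$ and $s=3$. The pair $(M_2,M_3)$ moves in a family of dimension at least $24+36-32=28$. By the theorems of Macaulay and Gotzmann, $\dim M_2^{(1)}\le9$ unless $M_2=\K[x,y,z]_2$. The latter case has only $19$ parameters. So $M_2$ moves in a family of dimension at least $14$. But the families (1), (2), (3) have dimensions at most $12$, $9$, $8$.

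Let $h_2=5$, so that equality holds in (1) or (2). Either $s=3$, or the Hilbert function is $(1,4,5,2,1)$. In the latter case $M_4=\lin{l^4}$ and $M_3=\lin{l^3,H}$, with $H$ general in $M_2^{(1)}$.

In case (1), $\dim M_2^{(1)}=7$ for every conic. If $s=3$, then by generality $C'$ is smooth and $M_3\subset\lin{C'}_3$ is general. A general cubic killing $M_3$ cuts six distinct points on $C'$, and Lemma~\ref{cone}(b) applies. If $s=4$, then $V_l$ acts through a pencil of operators. Their kernels on $\lin{C'}_3$ have dimension $2$, with finitely many exceptions of dimension $4$. So the $H$ with $l^2\in V_l\circ H$ form a set of dimension at most $5$. This contradicts Lemma~\ref{tail}(a).

In case (2), deform $M_2$ to $\K[x,y]_2+\lin{xz+tz^2,xw+tw^2}$, which is not of type (2). The dimension of $M_2^{(1)}$ stays equal to $6$. This settles $s=3$. Let $s=4$. If $l$ is not proportional to $x$, we may take $l=y$ and $H\in x^2z+\K[x,y]$. Then $y^2\notin V_y\circ H$, contradicting Lemma~\ref{tail}(a). If $l=x$, then $F_3\in\lin{y^3}+xS_2$ is general. For suitable $z,w$ we have $F_3\in x(z^2+w^2)+\K[x,y]+x^2S_1$. Adding $\frac23t(z^3+w^3)$ to $F_3$ extends the deformation to the data \eqref{data}.

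\emph{Step 2: a model on which $I$ has finite base locus.}

Let $Y_1$ be the blow-up of the origin, and write $I\cO_{Y_1}=\m^2\mathcal I$. The scheme $V(\mathcal I)$ is supported on the exceptional $\PP^3$ and meets it in $B$. If $B$ is finite, put $Y=Y_1$ and $\fb=\m^2$. Otherwise let $Y$ be the blow-up of $Y_1$ along $C=V(\zeta,\omega)\subset\PP^3$. Put $\mathfrak c=(\zeta,\omega)+\m^2$ and $\fb=\m\mathfrak c$. In both cases $I\subset\fb$, and $I\cO_Y=\fb\,\mathcal I_D$ for a subscheme $D$. We claim that $D$ is finite.

Only the case of a line needs proof. Let $\mathcal I_C$ be the ideal of $C$ in $Y_1$. The fibre of $D$ over $x\in C$ is $\PP^{\mu(x)-1}$, where
\[\mu(x)=\dim(\mathcal I_C/\mathcal I)\otimes\K(x)=\dim T_xV(\mathcal I)-1.\]
So we need $\mu\le1$ everywhere and $\mu=0$ at a general point.

Call $x$ \emph{transversal} if $T_xV(\mathcal I)\ne T_xB$. Then all elements of $I$ vanish to order at least four on a smooth arc with tangent $x$. Equivalently, $M$ meets $x^3+xS_1$. After a substitution $x^3\in M$, and Corollary~\ref{ray} gives $x^3\in V_x\circ M+\K$. In particular $s\ge4$.

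Suppose $\mu>0$ at a general point. Such points are transversal, so all cubic forms in the two variables of $C$ are leading forms of $\m M$. This forces the Hilbert function $(1,4,3,4,1)$. But then the cubic leading forms of $\m M$ are the derivatives of one binary quartic, a contradiction.

Suppose $\mu(x)\ge2$. By Step~1, $x$ is transversal and $\dim T_xB=2$. Hence $M_2\supset\lin{x^2,xy,y^2,xz}$ and $h_3\le3$. Lemma~\ref{tail}(b) and \eqref{nofree} exclude $(1,4,4,2,1,1)$. Thus $s=4$ and $x^3\in V_x\circ M_4$, so $M_4$ is not spanned by one fourth power. The Hilbert function is therefore $(1,4,4,3,1)$ or $(1,4,4,2,2)$, and $M_2=\lin{x^2,xy,y^2,xz}$.

In the first case the quartic is binary by \eqref{nofree}, so $M_4=\lin{x^3v}$. In the second, Gotzmann's theorem gives $M_4=\lin\Gamma_4$ with $\deg\Gamma=2$, and $x^3\in V_x\circ M_4$ forces $M_4=\lin{x^3v,x^4}$. As $xv\in M_2$, we may assume $v=y$ or $v=z$. Let $F\in M$ have leading form $x^3v$. In the second case, let $G\in M$ have leading form $x^4/4$. Put
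\[(F',G')=(y^2z/2,\ xyz)\ \text{ if }v=y,\qquad(F',G')=(z^3/3,\ xz^2)\ \text{ if }v=z.\]
Then $(V_x\cap V_v)\circ F'$ and $V_x\circ G'$ lie in $M_2$, and $\partial_vF'=\partial_xG'$. So replacing $F,G$ by $F+tF',G+tG'$ is a flat deformation with the same $M_k$. It replaces $x^3$ by $x^3+tyz$ or $x^3+tz^2$. Neither $yz$ nor $z^2$ lies in $M_2+xS_1$, so $x$ is no longer transversal. Since $x$ is the only singular point of $B$, this contradicts generality. Hence $D$ is finite.

\emph{Step 3: duality on a curve.}

We work locally at the origin. Let $f_1,f_2,f_3\in I$ be general and $O=R/(f_1,f_2,f_3)$. By Step~2, the $f_i$, as sections of $\fb\cO_Y$, cut out a curve that meets the exceptional fibre in a finite set. Its ring $O'$ is a finite birational extension of the one-dimensional Gorenstein ring $O$. In both cases $\omega_Y=(\m\cO_Y)\otimes(\fb\cO_Y)^{-2}$. Adjunction therefore gives the conductor:
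\begin{equation}\label{cond}
O:O'=\m\fb O'.
\end{equation}
The colengths of $\fb O'$ and $\m O'$ in $O'$ are the multiplicity $e(\fb)$ and the mixed multiplicity $e(\fb^{[3]},\m)$. The mixed multiplicities of $\m$ and $\mathfrak c$ are $1,1,1,2,4$. As $O$ is Gorenstein, $O'/O$ and $O/\m\fb O'$ both have half the length of $O'/\m\fb O'$. We obtain the following lengths.
\begin{center}
\begin{tabular}{c cccc}
$\fb$&$O'/\fb O'$&$O'/\m O'$&$O'/O$&$O/\fb O$\\\toprule
$\m^2$&16&8&12&5\\
$\m\mathfrak c$&23&9&16&8
\end{tabular}
\end{center}
In both cases $\fb O$ has colength one in $\fb O'$.

The map $\fb\to\fb\cO_Y\otimes\cO_D=\fb O'/IO'$ is surjective. Otherwise $IO'\subset\fb O\subset O$, so $IO$ lies in the conductor. For $\fb=\m\mathfrak c$ this gives $d\ge16$. For $\fb=\m^2$ the conductor equals $\m^3O$, by colength, and this gives $h_2=7$. Both are false.

Let $\varphi\in O:IO$. Then $\varphi IO\subset\m O$, since otherwise $I$ would be a complete intersection, of colength at least $16$. Apply Lemma~\ref{curve} with $\fq=(f_1,f_2,f_3)$ and $\fa=\m$. As $A$ is general, the deformed algebra is supported at the origin and has embedding dimension four. So $\varphi IO\subset\m^2O$. If $B$ contains a line, the deformed quadrics also vanish on a line. They include the quadratic terms of $f_1,f_2,f_3$, whose zero set is $C$ and finitely many points. So that line is $C$. In both cases we get $\varphi IO\subset\fb O$.

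By \eqref{cond}, $(O:IO)\,\m IO'\subset O$. Gorenstein duality gives $\m IO'\subset O:(O:IO)=IO$. In the notation of Lemma~\ref{blow}, this shows $J_1\subset I$, and $I\subset J_0$ by the definition of $D$. Since $A$ is not cleavable, $D=\emptyset$. Hence $IO'=\fb O'$ and $\m\fb\subset I$.

\emph{Step 4.} Since $h_3>0$, we have $\fb=\m\mathfrak c$. So $s=3$, $M_3\subset\lin C_3$ and $\lin C_2\subset M_2$. If $h_3\le3$, a binary cubic killing $M_3$ defines $\Gamma\subset C$ as in Lemma~\ref{cone}(a). If $h_3=4$, Lemma~\ref{cone}(b) applies to four points of $C$, because $4>\binom32$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Proposition~\ref{three} excludes $n\le3$. Propositions~\ref{square} and \ref{onecubic} determine the components with $h_3\le1$. For $h_3\ge2$, Propositions~\ref{five3}, \ref{five4} and \ref{four} leave only $(1,n,3,4)$ with $n\ge5$. For this Hilbert function, Gotzmann's theorem gives $M_2=\K[x,y]_2$ and $M_3=\K[x,y]_3$, so the locus is irreducible. Its closure is a component by Proposition~\ref{tnt2} and Theorem~\ref{tnt}.\qed

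\section{Socle dimension two and the Grassmann cactus variety}\label{s6}

Let $\Hilb_d^{\le2}(\A^N)$ be the open locus where every local factor has socle dimension at most two. In \cite[\S5]{GKS}, the first degree in which it leaves the smoothable component is placed between $11$ and $13$.

\begin{theorem}\label{typetwo}
Every local algebra of degree at most $12$ and socle dimension at most two is smoothable. The scheme $\Hilb_{13}^{\le2}(\A^N)$ is irreducible for $N\le4$. For $N\ge5$ it has exactly two components: the smoothable one and the one with Hilbert function $(1,5,6,1)$.
\end{theorem}
\begin{proof}
The components of this locus correspond to the components of the Hilbert scheme whose general point lies in it. In Table~1, the general socle dimension is $r\ge3$ for $(1,n,r)$, it is $4$ for $(1,n,3,4)$, and it is $r-u+1$ for $\X_{n,r,u}$. In degrees at most $13$, only $\X_{5,6,5}$ gives a value at most two.
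\end{proof}

For a smooth projective variety $X\subset\PP^m$, let $\mathfrak K_{r,2}(X)$ be the closure of the set of lines that lie in the span of a finite subscheme of $X$ of degree at most $r$. Using only reduced subschemes gives the Grassmann secant variety $\sigma_{r,2}(X)$.

\begin{corollary}
For $r\le12$ we have $\mathfrak K_{r,2}(X)=\sigma_{r,2}(X)$.
\end{corollary}
\begin{proof}
By \cite[Theorem 1]{BBG}, it suffices to use subschemes whose local factors have socle dimension at most two. These are smoothable by Theorem~\ref{typetwo}. The span of a flat limit lies in the limit of the spans.
\end{proof}

\end{document}
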